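\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A three-term identity for the sextic Bessis--Moussa--Villani inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillar and Johnson proved, with computer algebra, that $\Tr[(A+tB)^6]$ has positive coefficients for all positive definite $3\times3$ matrices $A,B$. We give a short, self-contained proof that works for matrices of every size. If $Q$ solves $AQ+QA=ABA$, then the only difficult coefficient is a sum of three visibly positive traces. The same matrix $Q$ gives the sharp lower bound $20\Tr[(AB)^3]$ for that coefficient in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $A,B$ be complex Hermitian positive definite $n\times n$ matrices, and write
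\[
\Tr[(A+tB)^6]=c_0+c_1t+\dots+c_6t^6 .
\]

\begin{thm}\label{main}
For every $n$, the coefficients $c_0,\dots,c_6$ are strictly positive. Moreover, the equation $AQ+QA=ABA$ has a positive definite solution $Q$, and
\begin{equation}\label{id}
c_3=6\Tr\bigl[A(AB+Q)B(AB+Q)^*\bigr]+12\Tr[BAQAB]+4\Tr[Q^3].
\end{equation}
\end{thm}

For $n=3$, the first sentence is the main theorem of Hillar and Johnson \cite{HJ}.

\subsection*{Previous results}
Lieb and Seiringer \cite{LS} showed that the conjecture of Bessis, Moussa and Villani \cite{BMV} is equivalent to nonnegativity of the coefficients of $\Tr[(A+tB)^m]$ for all $m$ and $n$. The first coefficient that cannot be treated word by word is $c_3$, because a word with three $A$'s and three $B$'s can have negative trace \cite{JH}. The earlier ways of handling it that I know are the following.

\begin{enumerate}
\item Hillar and Johnson \cite{HJ} treat $n=3$. They use a variational reduction to singular matrices, followed by computer calculations with ideal saturation, elimination and Sturm sequences.

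\item H\"agele \cite{Ha07} found a short sum-of-squares identity for $m=7$ and all $n$. The case $m=6$ then follows from Hillar's descent theorem \cite{Hi}, which rests on the Euler--Lagrange equations of a minimizing pair. Klep and Schweighofer \cite{KS} reached $m\le13$ by the same route. The method does not apply directly to $c_3$: with $A=X^2$ and $B=Y^2$, the corresponding sum of words is not a sum of Hermitian squares and commutators of polynomials in $X,Y$ (see \cite{KS} and also \cite{LaS}).

\item Hein\"avaara \cite{He22} proved a general positivity theorem for the third derivative of $t\mapsto\Tr f(A+tB)$, which covers $c_3$. The proof reduces by approximation to $f(x)=x|x|$ and analyses the derivatives of that trace function.

\item Stahl \cite{St} proved the whole conjecture using Riemann surfaces. Eremenko \cite{Er} simplified the proof, and Hein\"avaara \cite{He23} gave another through tracial joint spectral measures. Recent extensions include \cite{DLV,PRT}.

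\item H\"agele \cite{Ha26} recently proved $c_3\ge20\Tr[(AB)^3]$ for $n\le3$, using a computer certificate for $n=3$. He lists the case $n\ge4$ as open.
\end{enumerate}

\subsection*{What is new}
The new ingredient is identity \eqref{id}. The most elementary earlier routes, (2) and (3), each combine an algebraic computation with an analytic reduction. Here a three-step computation is the whole argument. It uses only the spectral theorem and cyclicity of the trace, with no minimization, descent, limit or computer calculation, and it gives strict positivity directly. It avoids the obstruction in (2) because $Q$ is not required to be a polynomial in $A^{1/2}$ and $B^{1/2}$.

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{main}. Section~\ref{sec:sharp}, which is not needed for that proof, uses the same $Q$ to extend the inequality in (5) to all $n$ and to determine when equality holds. To my knowledge, both identities in this paper are new.

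The positivity of $Q$ is a classical fact about Lyapunov equations, and the treatment of $c_k$ for $k\ne3$ is well known \cite{JH}. Both are reproved below. A Lyapunov equation also appears in \cite{PRT}, where it serves a different purpose, namely to determine the sign of the imaginary part of a holomorphic function.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

If $X,Y$ are positive definite and $Z$ is any $n\times n$ matrix, then
\begin{equation}\label{pos}
\Tr[XZYZ^*]=\|X^{1/2}ZY^{1/2}\|_F^2\ge0,
\end{equation}
with equality only for $Z=0$. Here $\|\cdot\|_F$ is the Frobenius norm. In particular, $\Tr[XY]>0$.

\subsection*{The coefficients}
Grouping the words in $(A+tB)^6$ by cyclic rotation gives
\begin{gather*}
c_0=\Tr[A^6],\qquad c_1=6\Tr[A^5B],\\
c_2=6\Tr[A^4\cdot B^2]+6\Tr[A^3\cdot BAB]+3\Tr[A^2\cdot BA^2B].
\end{gather*}
These are positive by \eqref{pos}. Exchanging $A$ and $B$ shows that $c_4,c_5,c_6$ are positive too. The remaining twenty words give $c_3=6u+6v+2w$, where
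\[
u=\Tr[A^3B^3],\qquad v=\Tr[(A^2BA+ABA^2)B^2],\qquad w=\Tr[(AB)^3].
\]

\subsection*{The matrix $Q$}
In an orthonormal basis in which $A=\operatorname{diag}(a_1,\dots,a_n)$, put $Q_{ij}=a_ia_jB_{ij}/(a_i+a_j)$. Then $Q$ is Hermitian and
\begin{equation}\label{lyap}
AQ+QA=ABA.
\end{equation}
If $Qx=\lambda x$ with $x\neq0$, then \eqref{lyap} gives $2\lambda\,x^*Ax=x^*ABAx>0$, so $\lambda>0$. Thus $Q$ is positive definite.

\subsection*{The identity}
Put $r=\Tr[BAQAB]$ and $s=\Tr[AQBQ]$.

First, multiply \eqref{lyap} by $A$ on the left, then by $A$ on the right, and add the two results. This gives $A^2Q+2AQA+QA^2=A^2BA+ABA^2$, so
\begin{equation}\label{a}
\Tr[(A^2Q+QA^2)B^2]=v-2r.
\end{equation}

Second, \eqref{lyap} says that $AB=P+Q$, where $P=AQA^{-1}$. We have $\Tr[P^3]=\Tr[Q^3]$ and $P(P+Q)Q=PABQ=AQBQ$. Hence
\begin{equation}\label{b}
w=\Tr[P^3]+\Tr[Q^3]+3\Tr[P(P+Q)Q]=2\Tr[Q^3]+3s.
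\end{equation}

Third, expanding the product and using \eqref{a},
\[
\Tr[A(AB+Q)B(BA+Q)]=u+\Tr[(A^2Q+QA^2)B^2]+s=u+v+s-2r.
\]
Together with \eqref{b}, this gives
\begin{align*}
c_3&=6(u+v+s)+4\Tr[Q^3]\\
&=6\Tr[A(AB+Q)B(AB+Q)^*]+12r+4\Tr[Q^3],
\end{align*}
which is \eqref{id}. The first term is nonnegative by \eqref{pos}. The other two are positive, because $BAQAB=(AB)^*Q(AB)$ and $Q^3$ are positive definite. Therefore $c_3>0$. \qed

\section{The sharp lower bound}\label{sec:sharp}

\begin{thm}\label{sharp}
Let $A,B,Q$ be as above, and put
\[
M=AB-3BA+4Q,\qquad N=2Q-BA.
\]
Then
\begin{equation}\label{id2}
c_3=20\Tr[(AB)^3]+6\Tr[AMBM^*]+48\Tr[NQN^*].
\end{equation}
Consequently $c_3\ge20\Tr[(AB)^3]$ for every $n$, with equality if and only if $AB=BA$.
\end{thm}

\begin{proof}
Using \eqref{lyap}, then cyclicity, then \eqref{lyap} again, we have
\begin{equation}\label{c}
\begin{split}
w&=\Tr[(AQ+QA)BAB]=\Tr[ABA(BQ+QB)]\\
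&=\Tr[(AQ+QA)(BQ+QB)]=2s+\Tr[(AB+BA)Q^2].
\end{split}
\end{equation}
Write $M=D+4Q$ with $D=AB-3BA$. Direct expansion gives
\[
\Tr[ADBD^*]=u-3v+9w.
\]
By \eqref{a} and the first equality in \eqref{c},
\begin{align*}
\Tr[ADBQ]+\Tr[AQBD^*]&=\Tr[(A^2Q+QA^2)B^2]-3\Tr[(AQ+QA)BAB]\\
&=v-2r-3w.
\end{align*}
Therefore
\begin{align*}
\Tr[AMBM^*]&=(u-3v+9w)+4(v-2r-3w)+16s\\
&=u+v-3w-8(r-2s).
\end{align*}
On the other hand, \eqref{b} and \eqref{c} give
\begin{align*}
\Tr[NQN^*]&=4\Tr[Q^3]-2\Tr[(AB+BA)Q^2]+r\\
&=2(w-3s)-2(w-2s)+r=r-2s.
\end{align*}
Thus $6\Tr[AMBM^*]+48\Tr[NQN^*]=6(u+v-3w)=c_3-20w$, which is \eqref{id2}.

The inequality now follows from \eqref{pos}. Equality forces $N=0$, so $BA=2Q$ is Hermitian, which means $AB=BA$. Conversely, if $A$ and $B$ commute, then all twenty words equal $(AB)^3$.
\end{proof}

By continuity, the inequality also holds for positive semidefinite $A,B$. This is the statement $(E_{3,3})$ of \cite{Ha26} in every dimension.

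\begin{ex}
Both identities can be checked by hand on
\[
A=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad
B=\begin{pmatrix}2&3\\3&6\end{pmatrix},\qquad
Q=\begin{pmatrix}1&2\\2&6\end{pmatrix}.
\]
Here $c_3=53404$, and \eqref{id} and \eqref{id2} read
\[
53404=6\cdot6130+12\cdot1285+4\cdot301=20\cdot2492+6\cdot394+48\cdot25 .
\]
\end{ex}

\end{document}
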